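# Sufficient Exploration for Quasi-Stochastic Approximation: A Deterministic Hörmander Theorem with Applications to Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasi-stochastic approximation (QSA) replaces random exploration with sinusoids. In reinforcement learning and adaptive control, the probing signal $\xi$ reaches the algorithm through a nonlinear plant
$$\tfrac{d}{dt}X_t=F(X_t,\xi_t),\qquad X_t\in\mathbb R^n,$$
and convergence theory assumes that the resulting data is persistently exciting. This paper proves that assumption for every smooth plant satisfying Hörmander's bracket condition. No contraction or ergodicity is required.

(a) Any $n+1$ sinusoids per input, with rationally independent frequencies, are persistently exciting along every bounded trajectory, for every finite linearly independent family of analytic basis functions. The number $n+1$ does not depend on the plant or on the size of the basis, and it cannot be lowered.

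(b) Suppose the plant is analytic and the number of sinusoids exceeds a constant depending only on the dimensions. Then every compactly supported steady state of $(X,\xi)$ has a density, just as it would under random forcing.

(c) Consequences include exponential parameter convergence in closed loop, the rank condition of off-policy reinforcement learning, and identification of an analytic system from one experiment with $2n+1$ sinusoids per input.

AMS-MSC Codes: 62L20, 93C40, 93B27, 37C40

## 1 Introduction

The question addressed here is whether a fixed sum of sinusoids can explore an unknown nonlinear system well enough for learning.

### 1.1 Exploration through a plant

QSA solves root finding problems with the ODE $\frac{d}{dt}\Theta_t=\alpha f(\Theta_t,\xi_t)$, in which $\xi$ is quasi-periodic. Lauand and Meyn [1] obtain error bounds for this algorithm that are far better than those for random exploration. Their theory takes as given that the mean flow is stable, with a Hurwitz linearization $A^*$. They name reinforcement learning (RL) as a direction for further work.

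In RL the Hurwitz assumption is a real obstacle. The probing signal drives a plant
$$\tfrac{d}{dt}X_t=F(X_t,\xi_t),\qquad X_t\in\mathbb R^n,\quad \xi_t\in\mathbb R^m. \tag{1}$$
The algorithm sees $Z_t=(X_t,\xi_t)$ through a vector of basis functions, $\psi_t=\psi(Z_t)\in\mathbb R^d$. The simplest example is
$$\tfrac{d}{dt}\Theta_t=\alpha\,\psi_t\,[Y_t-\Theta_t^{\intercal}\psi_t], \tag{2}$$
for which $A^*=-\mathsf E[\psi_t\psi_t^\intercal]$. Stability is then a statement about the richness of the data. Its uniform version is *persistent excitation*: for some $T,\delta>0$,
$$\int_t^{t+T}\psi_s\psi_s^\intercal\,ds\ \ge\ \delta I,\qquad t\ge0. \tag{3}$$

Richness is well understood in two cases. If $\xi$ is an Ornstein–Uhlenbeck process, then Hörmander's theorem [2] provides a steady-state density for $Z$. If the plant and the basis are linear, then it is enough to count spectral lines [3, 4].

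For nonlinear plants with deterministic probing, the usual practice is to add several sinusoids and assume (3) [5, 6, 7]. There are reasons for doubt. The signal has a fixed number of degrees of freedom, while $d$ may be arbitrarily large. Also, the plant can lock onto the signal, or store part of it and use this to cancel the rest.

### 1.2 Main conclusions

Consider the probing signal with components
$$\xi_t^i=\sum_{k=0}^{r}c_{ik}\cos(\omega_{ik}t+\phi_{ik}),\qquad 1\le i\le m, \tag{4}$$
where the amplitudes are nonzero and the $m(r+1)$ frequencies are rationally independent. No Diophantine or genericity condition is imposed. The plant satisfies Hörmander's condition, which for linear plants is controllability.

**Persistent excitation.** If $r=n$, then (3) holds along every bounded trajectory, for every linearly independent analytic basis (Theorem 2.4). For a single input the result is an equivalence: a sum of sinusoids has this property for all plants of order $n$ if and only if its frequencies span a space of dimension at least $n+1$ over $\mathbb Q$ (Theorem 2.5). Rational rank thus takes the place of the number of spectral lines in the linear theory.

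**A deterministic Hörmander theorem.** If the plant is analytic and $r\ge r^*(n+m)$, then $Z$ has a density in every compactly supported steady state (Theorem 2.6). This includes chaotic and unstable steady states.

### 1.3 How the proofs work

Each time derivative of a constraint $h(Z_t)=0$ imposes a new condition on the state and the derivatives of the input. The state can absorb only $n$ conditions. Hence the first $n$ derivatives of the input, together with its value, are confined to a null set, and $n+1$ independent sinusoids do not remain in a null set.

The density theorem is harder. In steady state, $X_0$ may be a very irregular function of the phases of the sinusoids, so it may depend on the entire future of the input. There is no fresh noise. The substitute is that derivatives of the input of different orders act at different time scales. Each scale gives a new chance for cancellation, and the $n$ coordinates of $X_0$ cannot spoil all of these chances.

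**Overview.** The main results are contained in Section 2, and their implications to learning in Section 3. Examples and conclusions follow in Sections 4 and 5, and earlier work is surveyed in Section 6. The two longer proofs are in the Appendix.

## 2 Exploration Theory

### 2.1 Markovian framework

Write $N=n+m$ and $z=(x,u)\in\mathbb R^N$, and introduce the vector fields
$$V_0=F(x,u)\cdot\partial_x,\qquad V_i=\partial_{u_i},\quad 1\le i\le m .$$
A smooth function is *flat* at a point if it vanishes there together with all of its derivatives.

**Assumptions.** Assumption (A0) is in force throughout.

**(A0)** $\xi_t=G(\Phi_t)$, with $\Phi_t=\Phi_0+\omega t$ evolving on the torus $\mathbb T^K$. The function $G$ is real analytic, and the entries of $\omega$ are rationally independent.

**(A1)** $F$ is $C^\infty$. The brackets $[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]]]$, with $k\ge1$ and $i_k\ne0$, span $\mathbb R^N$ at every point.

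**(A2)** $\psi$ is $C^\infty$, and $v^\intercal\psi$ is nowhere flat for each $v\neq0$.

Assumption (A1) is Hörmander's condition, a form of the strong accessibility rank condition. Assumption (A2) holds when the entries of $\psi$ are analytic and linearly independent.

As in [1], the pair $\Psi=(X,\Phi)$ is regarded as a Markov process. A *steady state* is an invariant probability measure $\varpi$ for $\Psi$ with compact support. It need not be unique. Every weak limit of the occupation measures of a bounded trajectory is a steady state. In any steady state, $\Phi_t$ is uniformly distributed.

Define $\mathcal J_r\colon\mathbb T^K\to\mathbb R^{m(r+1)}$ by
$$\mathcal J_r(\Phi_t)=(\xi_t,\dot\xi_t,\dots,\xi_t^{(r)}).$$
The probing signal is *rich of order $r$* if the derivative of $\mathcal J_r$ is surjective at some point. By analyticity it is then surjective on an open set of full measure. Consequently, the preimage under $\mathcal J_r$ of a null set is null. Richness of order $r$ implies richness of every lower order.

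**Proposition 2.1.** *If $m=1$ and the Fourier support of $G$ spans $\mathbb R^K$, then $\xi$ is rich of order $K-1$. For any $m$, the signal (4) is rich of order $r$.*

*Proof.* The functions $t\mapsto\partial_iG(\Phi_t)$, $1\le i\le K$, are analytic. They are linearly independent: the orbit of $\Phi$ is dense, so a relation with coefficients $c$ gives $c\cdot\nabla G\equiv0$, which makes $c$ orthogonal to the Fourier support. Hence their Wronskian is nonzero for some $t$. This Wronskian is the Jacobian determinant of $\mathcal J_{K-1}$ at $\Phi_t$.

For (4) the Jacobian of $\mathcal J_r$ is block diagonal, and the first part applies to each block. ∎

### 2.2 Steady states avoid hypersurfaces

Let $h\colon\mathbb R^N\to\mathbb R$ be $C^\infty$. A point $z$ is *silent* for $h$ if
$$V_{i_1}\cdots V_{i_k}h\,(z)=0\qquad\text{for all }k\ge0\text{ and }0\le i_1,\dots,i_k\le m .$$
Two facts will be used.

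**(S1)** Under (A1), $h$ is flat at each silent point. This is because the brackets contain a local frame, so every partial derivative is a combination of products of the $V_i$.

**(S2)** If $F$ and $h$ are analytic, then the set of silent points is invariant under the flow of each $V_i$. This is because, for any product $W$ of the $V_j$, the analytic function $s\mapsto Wh(e^{sV_i}z)$ has zero Taylor series. In particular, starting from a silent point, $h$ vanishes along the response to every piecewise constant input.

The next result does not require (A1). It is proved in Appendix A.1.

**Proposition 2.2.** *Let $F$ and $h$ be $C^\infty$. There is a Lebesgue null Borel set $\mathcal N\subset\mathbb R^{m(n+1)}$ with the following property. For any smooth input $u$ and any solution of $\dot x=F(x,u)$, there are at most countably many times $t$ at which*
$$h(x_t,u_t)=0,\qquad (x_t,u_t)\text{ is not silent},\qquad (u_t,\dot u_t,\dots,u_t^{(n)})\notin\mathcal N .$$

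**Theorem 2.3.** *Suppose that $F$ and $h$ are $C^\infty$ and that $\xi$ is rich of order $n$. In any steady state,*
$$\mathsf P\{h(Z_0)=0\text{ and }Z_0\text{ is not silent}\}=0 .$$
*If (A1) holds, then the law of $Z_0$ gives zero mass to the non-flat zeros of $h$. In particular, it gives zero mass to every smooth hypersurface, and to the zero set of every nonzero analytic function.*

*Proof.* Richness gives $\mathsf P\{\mathcal J_n(\Phi_t)\in\mathcal N\}=0$ for each $t$. By Proposition 2.2 and Fubini's theorem, the stationary trajectory almost surely spends zero time in the set of non-silent zeros of $h$. The first claim follows by stationarity, and the rest from (S1). ∎

### 2.3 Persistent excitation

With adaptive control in view, we allow a slowly varying parameter and a small disturbance:
$$\tfrac{d}{dt}X_t=F(X_t,\xi_t;p_t)+D_t,\qquad \psi_t=\psi(X_t,\xi_t;p_t). \tag{5}$$
The parameter takes values in a compact set $\mathsf K$ in Euclidean space, and $F$ and $\psi$ are jointly continuous.

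**Theorem 2.4.** *Suppose that (A1) and (A2) hold for each fixed $p\in\mathsf K$, and that $\xi$ is rich of order $n$. For each compact $\mathsf C\subset\mathbb R^n$ there is $\delta>0$ such that*
$$\int_t^{t+1/\delta}\psi_s\psi_s^\intercal\,ds\ \ge\ \delta I$$
*for every solution of (5) that satisfies the following on $[t,t+1/\delta]$:*
$$X_s\in\mathsf C,\qquad |D_s|\le\delta,\qquad |p_s-p_{s'}|\le\delta\ \text{ whenever }|s-s'|\le1 .$$
*In particular, (3) holds along every bounded solution of (1), and $A^*$ in (2) is negative definite in every steady state.*

*Proof.* Suppose not. After a time shift, there are $\delta_k\downarrow0$, solutions satisfying the conditions with $t=0$ and $\delta=\delta_k$, and unit vectors $v_k$ such that
$$\int_0^{1/\delta_k}(v_k^\intercal\psi^k_s)^2\,ds<\delta_k .$$
Pass to a subsequence along which $v_k\to v$, the initial phases converge, and $p^k_0\to p$. Then $p^k_s\to p$ uniformly on bounded intervals. By the Arzelà–Ascoli theorem we may also assume that $X^k\to X$ uniformly on bounded intervals.

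The limit solves the undisturbed plant with parameter $p$ on $[0,\infty)$, and remains in $\mathsf C$. The function $h=v^\intercal\psi(\,\cdot\,;p)$ vanishes along this trajectory. A weak limit of its occupation measures is therefore a steady state with $h(Z_0)=0$ a.s. By (A2) the function $h$ is nowhere flat, which contradicts Theorem 2.3. ∎

The number of sinusoids cannot be reduced.

**Theorem 2.5.**

*(i) Let $m=1$, let $\xi$ be a finite sum of sinusoids, and let $K$ be the dimension of the span of its frequencies over $\mathbb Q$.*

- *If $K\ge n+1$, then (3) holds along every bounded trajectory, for every plant of order $n$ satisfying (A1) and every basis satisfying (A2).*
- *If $K\le n$, then for every stable controllable linear plant of order $n$, there is a basis of monomials for which (3) fails along every trajectory.*

*(ii) For any $m$, a sum of fewer than $m(n+1)/2$ vector-valued sinusoids fails to give (3) for some stable controllable linear plant of order $n$, with $\psi(z)=z$.*

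Part (i), applied to a plant driven by one channel, shows that no channel in (4) can have fewer than $n+1$ terms. Part (ii) shows that mixing the channels saves at most a factor of two.

*Proof.* (i) The frequencies generate a free $\mathbb Z$-module of rank $K$. A basis of this module gives a representation (A0) in which $G$ is a trigonometric polynomial whose Fourier support spans $\mathbb R^K$. The first claim follows from Proposition 2.1 and Theorem 2.4.

For a stable linear plant, $Z_t$ approaches $\mathcal Z(\Phi_t)$, where $\mathcal Z$ is a trigonometric polynomial of some degree $c$. The polynomials in $z$ of degree at most $k$ form a space of dimension $\binom{k+n+1}{n+1}$. Composition with $\mathcal Z$ maps them into a space of dimension at most $(2ck+1)^K$. If $K\le n$ and $k$ is large, then some nonzero polynomial $P$ satisfies $P\circ\mathcal Z\equiv0$. Hence $P(Z_t)\to0$, and (3) fails for the monomials of degree at most $k$.

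(ii) The vectors $(\xi_t,\dots,\xi_t^{(n)})$ span a space of dimension less than $m(n+1)$. So there is a nonzero row of polynomials $P(s)$, of degree at most $n$, with $P(\frac{d}{dt})\xi=0$. Choose a Hurwitz polynomial $Q$ of degree $n$ that is coprime to a nonzero entry of $P$. A minimal realization of $P/Q$ is stable, controllable and of order $n$. Its output is a nonzero linear function of $Z_t$, and tends to zero. ∎

### 2.4 Steady states have densities

**Theorem 2.6.** *Suppose that $F$ is analytic and satisfies (A1).*

*(i) If $\xi$ is rich of order*
$$r^*=27N\cdot2^{48N(2N+1)},$$
*then in every steady state the law of $Z_0=(X_0,\xi_0)$ is absolutely continuous with respect to Lebesgue measure on $\mathbb R^N$.*

*(ii) For a steady state of the form $X_t=\mathcal X(\Phi_t)$ with $\mathcal X$ analytic, richness of order $n$ is sufficient.*

The constant $r^*$ has not been optimized. What matters is that it is independent of the plant, the amplitudes and the frequencies. Part (i) implies that the closure of every bounded trajectory of $Z$ has positive volume.

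The proof of (i) is contained in Appendix A.2.

*Proof of (ii).* The analytic map $\Phi\mapsto(\mathcal X(\Phi),G(\Phi))$ has constant, maximal rank on an open set of full measure. If this rank were less than $N$, an open set of phases would be mapped into a hypersurface, contradicting Theorem 2.3. Hence the map is a submersion almost everywhere. ∎

## 3 Implications to Learning

### 3.1 Convergence in closed loop

Suppose that the input depends on the current estimate:
$$\tfrac{d}{dt}X_t=F(X_t,U_t),\qquad U_t=\kappa(X_t,\Theta_t)+\xi_t .$$
The policy $\kappa$ is continuous, and $C^\infty$ in $x$. The estimate follows (2), with $\psi_t=\psi(X_t,U_t)$ and $Y_t=\theta^{*\intercal}\psi_t$.

**Theorem 3.1.** *Suppose that (A1) and (A2) hold, and that $\xi$ is rich of order $n$. Then for every gain $\alpha>0$, $\Theta_t\to\theta^*$ exponentially fast along every solution for which $X$ is bounded.*

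*Proof.* For fixed $\theta$, the substitution $u\mapsto u+\kappa(x,\theta)$ is a diffeomorphism of $\mathbb R^N$, so it preserves (A2). It leaves $V_1,\dots,V_m$ unchanged, and adds to $V_0$ a combination of them with smooth coefficients. The module generated by the brackets is unchanged, so (A1) is also preserved.

Put $\tilde\Theta_t=\Theta_t-\theta^*$ and $e_t=\tilde\Theta_t^\intercal\psi_t$. Then $\frac{d}{dt}|\tilde\Theta_t|^2=-2\alpha e_t^2$. Hence $\Theta$ is bounded, $e\in L_2$, and $|\psi_t|\le b$ for some constant $b$. It follows that $\int_t^{t+1}|\dot\Theta_s|\,ds\to0$. Theorem 2.4, with $p_t=\Theta_t$, now gives (3) for all large $t$.

The rest is the standard argument [8]. Let $E_t^2=\int_t^{t+T}e_s^2\,ds$. For $s\in[t,t+T]$ we have $|\Theta_s-\Theta_t|\le\alpha b\sqrt T\,E_t$, so that (3) gives
$$\sqrt\delta\,|\tilde\Theta_t|\le(1+\alpha b^2T)E_t .$$
Since $|\tilde\Theta_{t+T}|^2=|\tilde\Theta_t|^2-2\alpha E_t^2$, the error contracts by a fixed factor over each such interval. ∎

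### 3.2 Off-policy reinforcement learning

Take $F(x,u)=F_0(x)+F_1(x)u$, with cost $c(x)+|u|^2$ and discount rate $\gamma>0$. Let $\kappa$ be a policy whose closed-loop trajectories are bounded. Suppose its value function $J$ is $C^1$, and let $\kappa^+=-\frac12F_1^\intercal\nabla J$ be the improved policy. Along the response to any input,
$$c(X_t)+|\kappa(X_t)|^2=\gamma J(X_t)-\tfrac{d}{dt}J(X_t)-2\,\kappa^+(X_t)\cdot[U_t-\kappa(X_t)] .$$
Off-policy algorithms such as [7] fit $J$ and $\kappa^+$ to this identity, using bases $\{J_i\}$ and $\{\kappa_j\}$. This is a linear regression with
$$\psi(x,u)=\bigl(\ \gamma J_i-\nabla J_i\cdot F(x,u)\ ;\ \ -2\,\kappa_j\cdot[u-\kappa(x)]\ \bigr). \tag{6}$$
The convergence theory assumes a rank condition on the data.

**Proposition 3.2.** *If $F$, $\kappa$ and the two bases are analytic, and each basis is linearly independent, then (6) satisfies (A2).*

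*Proof.* Suppose that $v^\intercal\psi\equiv0$, with $v=(v',v'')$, and put $W=\sum v_i'J_i$. Setting $u=\kappa(x)$ shows that $W(x_t)=e^{\gamma t}W(x_0)$ along closed-loop trajectories. These are bounded, so $W\equiv0$ and $v'=0$. Varying $u$ then gives $v''=0$. ∎

Hence, under (A1), $n+1$ sinusoids per input guarantee persistent excitation for (6) along any bounded trajectory, however large the bases are. If $J$ and $\kappa^+$ lie in the spans of the bases, Theorem 3.1 recovers them exponentially fast.

The theory also applies beyond linear regression.

**Nonlinear parameterizations.** Under (A1), if a Bellman error is analytic in $(x,u)$ and has zero mean square in a steady state, then it vanishes identically, by Theorem 2.3. A perfect fit on one trajectory is a perfect fit everywhere.

**Nonsmooth value functions.** A locally Lipschitz value function $J$ is differentiable only almost everywhere, and a singular steady state could be concentrated on the exceptional set. Theorem 2.6 excludes this. The Q-function of [9], which is defined through $\nabla J\cdot F$, is then well defined on the data.

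### 3.3 Identification from one experiment

The next result does not require (A1), or a finite parameterization of the models.

**Theorem 3.3.** *Consider two analytic systems $\dot x^i=F^i(x^i,u)$, $y^i=h^i(x^i,u)$, of orders $n_1$ and $n_2$. Drive both with a signal that is rich of order $n_1+n_2$. Suppose that both trajectories are bounded and that $y_t^1-y_t^2\to0$.*

*Then there is a limit point $(x^1,x^2)$ of the joint trajectory from which the two systems have the same output for every piecewise constant input, for as long as both solutions exist.*

*Proof.* Apply Theorem 2.3 to the joint plant, with $h=|h^1-h^2|^2$ and a steady state obtained from the given trajectory. We have $h(Z_0)=0$ a.s., so $Z_0$ is a.s. silent. The conclusion follows from (S2). ∎

Thus the long-run response to $2n+1$ sinusoids per input determines the input-output behavior among all analytic models of order at most $n$ whose response is bounded.

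## 4 Examples

**A chaotic plant.** Consider the Lorenz system with an input in the second equation:
$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=x_1(\varrho-x_3)-x_2+u,\qquad \dot x_3=x_1x_2-\beta x_3 .$$
The parameters are positive, with $\beta\ne2\sigma$. Successive brackets with $V_0$ place $\partial_{x_2}$, then $\sigma\partial_{x_1}+x_1\partial_{x_3}$, and then $(2\sigma-\beta)x_1\partial_{x_3}$ in the module generated by the brackets. The bracket of the last two is a nonzero multiple of $\partial_{x_3}$. Hence (A1) holds, even though the linearization at the origin is not controllable.

Trajectories are bounded for bounded inputs. So four sinusoids with rationally independent frequencies and arbitrarily small amplitudes give (3), from every initial condition and for every linearly independent analytic basis.

**Boundedness is needed.** Let $g(t)=\xi_t$ be any fixed scalar analytic signal. The system $\dot x=1$, $y=u-g(x)$, started at $x=0$, has zero output for this input. There is no state from which it has zero output for all inputs. Theorem 3.3 does not apply, because the state is an unbounded clock.

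## 5 Conclusions

The number of sinusoids needed for exploration is set by the order of the plant, and not by the number of parameters to be learned. With more sinusoids, steady states have densities, as they do under random forcing. Several questions are left open.

▷ The constant $\delta$ in Theorem 2.4 is obtained by compactness. Explicit bounds would turn Theorem 3.1 into a finite-time guarantee.

▷ We do not know whether order $n$ is sufficient in Theorem 2.6 (i). For several inputs, Theorem 2.5 leaves a gap of a factor of two.

▷ Boundedness of the state is assumed throughout. It must be supplied by the plant or by the policy.

▷ The proof of Proposition 2.2 differentiates along trajectories. No claim is made for plants in discrete time.

## 6 Literature and Resources

**Linear theory.** The spectral line condition is due to Boyd and Sastry [3]. The lemma of Willems et al. [4] shows that excitation of order $n+1$ at the input passes to the state. A continuous-time version, phrased in terms of input derivatives, is in [10]. Theorem 2.4 is a nonlinear counterpart, in which "not contained in a hyperplane" becomes "not contained in a hypersurface". Theorem 2.5 (ii) is a linear argument of the same kind.

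**Nonlinear excitation.** Earlier results treat special structures, such as bilinear [11], strict-feedback [12], and Hammerstein or flat systems [13]. Others use small experiments near an equilibrium [14], characterize excitation for autonomous systems [15], or rely on random inputs [16]. To the best of our knowledge, no earlier result provides a fixed signal that is persistently exciting for all accessible plants of a given order.

**Universal inputs.** The closest antecedent of Proposition 2.2 is the theory of universal inputs, due to Sussmann [17] and to Wang and Sontag [18, 19]. They show that generic smooth inputs distinguish whatever can be distinguished in an analytic system. Counting conditions on input derivatives is their idea, and the bound $n$ on the order of an input-output equation appears in [18]. It is shown in [19] that no analytic input is universal for all analytic systems, and the second example in Section 4 is of that type.

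The additions here are a null exceptional set at order exactly $n$, valid for all states of a smooth plant, and the use of stationarity to pass from generic inputs to every signal (4). Lemma A.2 is a version for sinusoids of the generic controllability results of Coron and Sontag [20, 21].

**Densities.** Hörmander's theorem has been extended to rough Gaussian noise [22] and to random switching [23]. These results use inputs that continue to supply randomness, and we know of no earlier version for quasi-periodic inputs.

Obtaining a density from a power saving at each frequency follows [24]. The steering formula in Lemma A.3 is a standard device, based on the controllability criterion of [25]; see [21]. The underlying difficulty is to control a family of curves whose initial points are chosen arbitrarily, as in the circular maximal theorem [26]. No result from that theory is used.

## A Appendix

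### A.1 Counting constraints

All submanifolds are smooth and embedded.

**Lemma A.1.** *Let $g$ be a smooth function on a manifold $M$. There is a countable family of submanifolds of positive codimension such that each non-flat zero $q$ of $g$ lies in a member $M'$ for which $g|_{M'}$ is flat at $q$.*

*Proof.* Use induction on $\dim M$. In dimension zero, every zero is flat.

In general, work in countably many charts. At a non-flat zero $q$ there is a multi-index $\nu$ with $\partial^\nu g(q)=0$ and $d\partial^\nu g(q)\ne0$. So $q$ lies on one of the countably many hypersurfaces $\{\partial^\nu g=0,\ d\partial^\nu g\neq0\}$. Take these hypersurfaces, together with the families that the induction hypothesis provides for the restrictions of $g$ to them. ∎

*Proof of Proposition 2.2.* Let $E_r=\mathbb R^n\times\mathbb R^{m(r+1)}$, with coordinates $(x,u^0,\dots,u^r)$. Regard $h$ and $V_0$ as defined on $E_r$, with $u=u^0$. Put
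$$\mathcal D=V_0+\sum_{k<r}u^{k+1}\cdot\partial_{u^k}.$$
A trajectory lifts to the curve $\gamma_r(t)=(x_t,u_t,\dots,u_t^{(r)})$, whose velocity is $\mathcal D+u_t^{(r+1)}\cdot\partial_{u^r}$. Call $t$ *active* if $(x_t,u_t)$ is a non-silent zero of $h$.

**Claim.** For each $r$ there is a countable family $\mathcal M_r$ of submanifolds of $E_r$, of codimension at least $r+1$ and independent of the trajectory, with the following property. For all but countably many active $t$, the point $\gamma_r(t)$ lies in some $M\in\mathcal M_r$ for which $h|_M$ is flat at $\gamma_r(t)$.

For $r=0$ this is Lemma A.1, since $h$ is not flat at a non-silent point.

Assume the claim for $r$. After subdividing, each $M\in\mathcal M_r$ is the zero set of a submersion $\varphi$ defined on an open subset of $E_r$. On $M\times\mathbb R^m\subset E_{r+1}$ define the vector-valued function
$$g(q,w)=\mathcal D\varphi(q)+w\cdot\partial_{u^r}\varphi(q).$$
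The zeros of $t\mapsto\varphi(\gamma_r(t))$ at which the derivative is nonzero are isolated. Hence $g(\gamma_{r+1}(t))=0$ for all but countably many $t$ with $\gamma_r(t)\in M$.

Fix such a time that is active, with $h|_M$ flat at $q=\gamma_r(t)$. We show that some component of $g$ is not flat at $\gamma_{r+1}(t)$.

Suppose otherwise. Let $\mathcal I$ be the ideal of smooth germs at $q$ whose restriction to $M$ is flat at $q$. Since $g$ is affine in $w$, the components of $\mathcal D\varphi$ and of each $\partial_{u_i^r}\varphi$ belong to $\mathcal I$.

Any vector field $Y$ for which the components of $Y\varphi$ lie in $\mathcal I$ maps $\mathcal I$ into itself. To see this, use local coordinates $(\varphi,y)$ and write
$$Yk=(Y\varphi)\cdot\partial_\varphi k+(Yy)\cdot\partial_yk .$$
For $k\in\mathcal I$, both terms belong to $\mathcal I$.

So $\mathcal D$ and each $\partial_{u_i^r}$ preserve $\mathcal I$. Since $[\partial_{u_i^k},\mathcal D]=\partial_{u_i^{k-1}}$ for $k\ge1$, every $\partial_{u_i^k}$ preserves $\mathcal I$, and then so does $V_0$. As $h\in\mathcal I$, every $V_{i_1}\cdots V_{i_k}h$ vanishes at $q$. This contradicts the assumption that $t$ is active.

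Now apply Lemma A.1 to each component of $g$, for each $M$, and let $\mathcal M_{r+1}$ be the resulting family. Its members have codimension at least $r+2$ in $E_{r+1}$. Flatness of $h$ passes from $M$ to $M\times\mathbb R^m$ and to its submanifolds. This proves the claim.

Each member of $\mathcal M_n$ has dimension at most
$$n+m(n+1)-(n+1)<m(n+1).$$
Its projection onto the coordinates $(u^0,\dots,u^n)$ is therefore a $\sigma$-compact null set. Let $\mathcal N$ be the union of these projections. ∎

### A.2 Densities

This subsection contains the proof of Theorem 2.6 (i). Fix a steady state $\varpi$, and put
$$L=48N(2N+1),\qquad j_l=27N\cdot2^l\quad(0\le l\le L),\qquad r^*=j_L .$$

With $w=\dot\xi$, the process $Z$ solves $\dot z=V_0(z)+Bw$, where $B$ is the constant matrix with columns $V_1,\dots,V_m$. Along a solution, let $S(t,s)$ be the transition matrix of the linearization $A(t)=\partial V_0(z_t)$. Define
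$$b(t)=S(0,t)B,\qquad \Delta=\det\sum_{k<N}b^{(k)}(0)\,b^{(k)}(0)^\intercal .$$

Let $a=(a_0,\dots,a_{r^*-1})$ be the Taylor coefficients of $w$ at $t=0$. Then $\Delta$ is a smooth function of $z_0$ and $a_0,\dots,a_{N-1}$. For the probing signal, $a=a(\Phi_0)$, so $\Delta$ may also be viewed as a function of $\Psi_0$.

**Lemma A.2.** $\Delta>0$ *almost surely under $\varpi$.*

*Proof.* Adjoin to the plant the adjoint equation $\dot p=-A^\intercal p$, with $p\in\mathbb R^N$. The enlarged plant is analytic and has order $n+N\le r^*$. Take $h=|B^\intercal p|^2$.

Its vector fields $\hat V_j$ satisfy $\hat V_j(p\cdot Y)=p\cdot[V_j,Y]$ for any vector field $Y$ on $\mathbb R^N$. The functions $p\cdot V_i$, $i\ge1$, vanish on the silent set, which is invariant by (S2). Hence $p$ is orthogonal to every bracket in (A1) at a silent point, so that $p=0$ there.

Suppose that $p_0^\intercal b(t)\equiv0$ on $[0,1]$ for some $p_0\neq0$. The adjoint solution $p_t=S(0,t)^\intercal p_0$ is nonzero and makes $h$ vanish. By Proposition 2.2, $\mathcal J_{n+N}(\Phi_t)$ lies in a fixed null set for almost every $t\in[0,1]$. By richness and Fubini's theorem, this happens only for a null set of initial phases. So almost surely no such $p_0$ exists.

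Let $d_k$ be the generic rank of the analytic matrix $[b,\dot b,\dots,b^{(k)}]$ on $[0,1]$. If $d_k=d_{k+1}$, then its column space is constant on some interval. By analyticity this space contains the columns of $b(t)$ for all $t$, so $d_k=N$. Since $d_0\ge1$, it follows that $d_{N-1}=N$.

Thus, almost surely, $\Delta(\Psi_t)>0$ for almost every $t\in[0,1]$. Stationarity completes the proof. ∎

**Reduction to one frequency.** Let $O\subset\mathbb R^n\times\mathbb T^K$ be the open set on which $\Delta>0$ and $\mathcal J_{r^*}$ is a submersion. It has full measure under $\varpi$. It is therefore enough to prove absolute continuity of
$$\nu(dz)=\mathsf E[\chi(\Psi_0);\,Z_0\in dz]$$
for each smooth $\chi\colon O\to[0,1]$ with compact support.

Fix $\chi$, and choose $c_0>0$ with $\Delta\ge2c_0$ on its support. Let $\rho$ be a smooth, even, compactly supported probability density on $\mathbb R^N$, and put $\rho_\lambda(z)=\lambda^N\rho(\lambda z)$. For measurable $g_0$ with $|g_0|\le1$, define
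$$g=g_0*(\rho_{2\lambda}-\rho_\lambda).$$
The function $\rho_2-\rho_1$ is the divergence of the compactly supported field $\int_1^2s^{N-1}z\rho(sz)\,ds$. Consequently, for a smooth vector field $\Gamma$,
$$g=\lambda^{-1}\operatorname{div}\Gamma,\qquad |g|+|\Gamma|\le C,\qquad |\nabla g|+|\nabla\Gamma|\le C\lambda . \tag{7}$$
Here and below $\lambda$ is large, and constants are independent of $\lambda$ and $g_0$.

We will prove that
$$|\nu(g)|\le C\lambda^{-\epsilon},\qquad \epsilon=1/(12r^*). \tag{8}$$
Taking the supremum over $g_0$ gives $\|\nu*\rho_{2\lambda}-\nu*\rho_\lambda\|_{L_1}\le C\lambda^{-\epsilon}$. Then $\nu*\rho_{2^k}$ is a Cauchy sequence in $L_1$, and its limit is a density for $\nu$.

**One time scale.** Fix a closed ball containing all steady-state values of $Z_0$, and a cube containing all values of $a(\Phi)$. A pair $(z,a)$ from the ball and the cube is *admissible* if $\Delta(z,a)\ge c_0$. For $j\in\{j_0,\dots,j_{L-1}\}$, set
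$$\tau_j=\lambda^{-2/(3j)},\qquad \sigma_j=\lambda^{-3/(4j)}<\tau_j .$$

Let $\bar z$ be the solution starting from $z$ with input $w_t=\sum_{k<j}a_kt^k$. From now on, $S$ and $b$ refer to this solution. Regard the block $\beta=(a_j,\dots,a_{2j-1})$ as the polynomial $\beta(s)=\sum_{j\le k<2j}a_ks^k$, and define
$$\ell_t=\bar z_t+\Lambda_t\beta,\qquad \Lambda_t\beta=S(t,0)\int_0^tb(s)\beta(s)\,ds .$$
Neither $\bar z$ nor the linear map $\Lambda_t$ depends on $\beta$.

The curve $\ell$ approximates the true trajectory. The omitted Taylor terms of $w$ are $O(t^{2j})$, and the linearization error is quadratic in a perturbation of size $O(t^j)$. So if $a=a(\Phi_0)$ and $|Z_0-z|\le\lambda^{-2}$, then
$$|Z_t-\ell_t|\le C\lambda^{-4/3},\qquad 0\le t\le\tau_j . \tag{9}$$

The next lemma shows that $\beta$ can move $\ell_t$ while leaving $\ell_{t'}$ almost fixed.

**Lemma A.3.** *Let $(z,a)$ be admissible, let $0<t'<t\le\tau_j$, and put $Q=t^{-(j+N)}(t-t')^{-2N}$. For each coordinate vector $e_i\in\mathbb R^N$ there is a block $\beta^i$, not depending on $\beta$, such that*
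$$|\beta^i|\le CQ,\qquad |\Lambda_t\beta^i-e_i|+|\Lambda_{t'}\beta^i|\le CQ\lambda^{-4/3}.$$

*Proof.* By admissibility, the matrix $\sum_{k<N}b^{(k)}b^{(k)\intercal}$ is uniformly invertible on a fixed interval about $0$. Put
$$R_k=b^{(k)\intercal}\Bigl(\sum_{l<N}b^{(l)}b^{(l)\intercal}\Bigr)^{-1}.$$
These matrices have uniformly bounded derivatives of each order, and $\sum_{k<N}b^{(k)}R_k=I$.

Let $q(s)=s^{j+N}(s-t')^NP(s)$, where $P$ is the Taylor polynomial of degree $N-1$ at $t$ of the function $s^{-(j+N)}(s-t')^{-N}$. Since $t-t'\le t\le1$, the coefficients of $q$ are $O(Q)$. By construction,
$$q(0)=q(t')=0,\qquad q(t)=1,$$
and the derivatives of $q$ of orders $1$ to $N-1$ vanish at $0$, $t'$ and $t$.

With $e=S(0,t)e_i$, define
$$\tilde\beta=\sum_{k<N}(-1)^k\frac{d^k}{ds^k}\bigl(\dot q\,R_ke\bigr).$$
Integration by parts over $[0,t]$ or $[0,t']$ produces no boundary terms. Hence
$$\int_0^{t}b\tilde\beta\,ds=q(t)e=e,\qquad \int_0^{t'}b\tilde\beta\,ds=q(t')e=0 .$$

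The function $\tilde\beta$ vanishes to order $j$ at the origin, and its $C^{2j}$ norm is $O(Q)$. Let $\beta^i$ be its Taylor polynomial of degree $2j-1$ at the origin. This is a block of size $O(Q)$, and $|\tilde\beta-\beta^i|\le CQ\tau_j^{2j}=CQ\lambda^{-4/3}$ on $[0,\tau_j]$. ∎

Define the local average
$$I_j(z,a)=\frac1{\tau_j}\int_{\sigma_j}^{\tau_j}g(\ell_t)\,dt .$$
It depends on $a$ only through $a_0,\dots,a_{2j-1}$.

**Lemma A.4.** *Fix $z$ and $a_0,\dots,a_{j-1}$, with $(z,a)$ admissible. The set of blocks $\beta$ in the cube for which $|I_j|>\lambda^{-1/(96N)}$ has Lebesgue measure at most $C\lambda^{-1/(48N)}$.*

*Proof.* Let $\zeta(\beta)\ge0$ be smooth and compactly supported, and equal to one on the cube. Then
$$\int I_j^2\,\zeta\,d\beta=\frac1{\tau_j^2}\int_{\sigma_j}^{\tau_j}\!\!\int_{\sigma_j}^{\tau_j}H(t,t')\,dt\,dt',\qquad H(t,t')=\int g(\ell_t)g(\ell_{t'})\,\zeta\,d\beta .$$
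Pairs with $|t-t'|<\tau_j\lambda^{-1/(24N)}$ contribute $O(\lambda^{-1/(24N)})$.

For the remaining pairs, take $t'<t$ by symmetry. Since $t,\tau_j\ge\sigma_j$ and $j\ge27N$,
$$Q\le\sigma_j^{-j}\,\sigma_j^{-3N}\,\lambda^{1/12}\le\lambda^{3/4+1/12+1/12}=\lambda^{11/12}.$$

Let $\partial_{\beta^i}$ denote differentiation in the direction $\beta^i$. By Lemma A.3 and (7),
$$(\partial_i\Gamma_i)(\ell_t)=\partial_{\beta^i}[\Gamma_i(\ell_t)]+O(Q\lambda^{-1/3}),\qquad \partial_{\beta^i}[g(\ell_{t'})\,\zeta]=O(Q).$$
Substitute $g(\ell_t)=\lambda^{-1}\sum_i(\partial_i\Gamma_i)(\ell_t)$ in $H$, and integrate by parts in $\beta$. This gives
$$H(t,t')=O(Q/\lambda)=O(\lambda^{-1/12}).$$

Therefore $\int I_j^2\zeta\,d\beta\le C\lambda^{-1/(24N)}$, and the lemma follows from Chebyshev's inequality. ∎

**Many time scales.** For fixed $z$, let $\mathcal A(z)$ be the set of $a$ for which $(z,a)$ is admissible and
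$$|I_{j_l}(z,a)|>\lambda^{-1/(96N)}\qquad\text{for every }l<L .$$
The block used at scale $j_l$ consists of the coefficients with indices in $[j_l,j_{l+1})$. It has no influence on admissibility, or on $I_{j_{l'}}$ for $l'<l$. Integrate over the blocks in decreasing order of $l$, applying Lemma A.4 each time:
$$\operatorname{Leb}\mathcal A(z)\le C\lambda^{-L/(48N)}=C\lambda^{-2N-1}.$$

Choose a $\lambda^{-2}$-net of the ball with $O(\lambda^{2N})$ points, and let $\mathcal A$ be the union of $\mathcal A(z)$ over the net. Then $\operatorname{Leb}\mathcal A\le C\lambda^{-1}$. This union bound is what allows $Z_0$ to depend on $\Phi_0$ in an arbitrary way.

The map $\Phi\mapsto a(\Phi)$ is a submersion at each point of the compact set of phases that occur in the support of $\chi$. Since $\Phi_0$ is uniformly distributed,
$$\mathsf P\{\chi(\Psi_0)>0,\ a(\Phi_0)\in\mathcal A\}\le C\lambda^{-1}. \tag{10}$$

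*Proof of Theorem 2.6 (i).* It remains to establish (8). The process $Y_t=\chi(\Psi_t)g(Z_t)$ is stationary, continuous and bounded, with mean $\nu(g)$. Call a time $t$ *good* if, for some $\tau\in\{\tau_{j_l}:l<L\}$,
$$\Bigl|\int_t^{t+\tau}Y_s\,ds\Bigr|\le C_1\lambda^{-\epsilon}\tau .$$

We claim that for a suitable constant $C_1$, time $0$ is good outside the event in (10). Along trajectories, $\chi(\Psi_s)=\chi(\Psi_0)+O(s)$, and each $\tau_{j_l}$ is at most $\lambda^{-\epsilon}$. This settles the case $\chi(\Psi_0)=0$.

Suppose instead that $\chi(\Psi_0)>0$ and $a=a(\Phi_0)\notin\mathcal A$. Let $z$ be a point of the net within distance $\lambda^{-2}$ of $Z_0$. The pair $(z,a)$ is admissible for large $\lambda$, because $\Delta(Z_0,a)\ge2c_0$. Since $a\notin\mathcal A(z)$, there is $j=j_l$ with $|I_j(z,a)|\le\lambda^{-1/(96N)}$. By (7) and (9),
$$\frac1{\tau_j}\Bigl|\int_0^{\tau_j}Y_s\,ds\Bigr|\le\lambda^{-1/(96N)}+C\bigl(\sigma_j/\tau_j+\lambda^{-1/3}+\tau_j\bigr).$$
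Each term is $O(\lambda^{-\epsilon})$, since $\sigma_j/\tau_j=\lambda^{-1/(12j)}$. This proves the claim. By stationarity, each fixed time is good with probability at least $1-C\lambda^{-1}$.

The set of good times is closed. Starting from $0$, move to the first good time $t$, cover the corresponding interval $[t,t+\tau]$, and repeat from $t+\tau$ until time $1$ is passed. The resulting intervals have disjoint interiors, they contain all good times in $[0,1]$, and they extend beyond $1$ by at most $\lambda^{-\epsilon}$. Hence
$$\Bigl|\int_0^1Y_s\,ds\Bigr|\le C\lambda^{-\epsilon}+C\operatorname{Leb}\{t\in[0,1]:t\text{ is not good}\}.$$
Taking expectations gives (8). ∎
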